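\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Dc}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\tr}{\operatorname{tr}}

\title{Learning with unconstrained tree tensor networks:\\ exact oracle inequalities and minimax adaptivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an oracle inequality with leading constant one for regression over arbitrary countable collections of full or sparse tree tensor networks. It holds with exponential probability and has no logarithm of the sample size. Nothing is assumed about the design, the features or the size of the parameters, and the response only needs a bounded conditional second moment. The remainder has the optimal order for every dimension tree and all admissible ranks at least two, once the sample is large enough. The main tool is a distribution-free bound on the local entropy of a network composed with the arctangent. As an application, a single estimator built on piecewise constant tensorized features attains the minimax rate, including the exact power of the logarithm, over isotropic, anisotropic and mixed Besov balls in the whole range above the critical embedding line.
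\end{abstract}

\section{Introduction}

In least-squares regression, one observes $n$ independent copies of a pair $Z=(X,Y)$ and looks for a function $f$ with small risk $\mathcal R(f)=\E(Y-f(X))^2$. The target is $f^\star(x)=\E(Y\mid X=x)$. If $\mu$ is the law of $X$, the excess risk is
$$\Ec(f)=\mathcal R(f)-\mathcal R(f^\star)=\|f-f^\star\|_{2,\mu}^2 .$$
Given a collection of models $(M_m)_{m\in\Mc}$, one would like to predict as well as the best function of each $M_m$, up to a remainder reflecting the size of $M_m$.

Michel and Nouy \cite{MN} studied this problem for tree tensor networks. They assume $|Y|\le R$ and use bounded features and normalized parameters, so that all the networks are bounded by $R$. Their main theorem \cite[Theorem 5.2]{MN} states that penalized least squares satisfies, for fixed $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:MN}
\E\,\Ec(\hat f)\le\frac{1+\varepsilon}{1-\varepsilon}\inf_{m}\Big\{\inf_{M_m}\Ec+c_\varepsilon\frac{R^2}{n}\Big(b_mC_m\log^+\frac{n}{b_mC_m}+w_m\Big)\Big\}.
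\end{equation}
Here $C_m$ is the number of parameters, $b_m\asymp1+\log|T_m|$ depends on the size of the tree, and $w_m\gtrsim C_m$ measures the richness of the collection. With the approximation theory of \cite{AN}, they deduce rates for Besov classes. These miss the minimax rates by a power of $\log n$, and by an arbitrarily small power of $n$ if the degree of the features is too low.

Other known tools lead to similar logarithms. The pseudo-dimension of a network with $C$ parameters is $O(C\log(2|T|))$ \cite{KR}, and exact oracle inequalities for bounded classes of pseudo-dimension $v$ have a remainder $v\log(n/v)/n$ \cite{RST}. The covering bounds of \cite{ZK} for polynomial images contain the logarithm of the ambient dimension. For one linear space of dimension $v$, an arbitrary design and $\E(Y^2\mid X)\le R^2$, the remainder obtained in \cite{MVZ} is $R^2v/n$ in expectation and $R^2(v\log(n/v)+t)/n$ with probability $1-e^{-t}$. Our subject is the nonlinear case.

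If the cores of a network have $C_\alpha$ parameters and $C=\sum_\alpha C_\alpha$, we measure its complexity by $K=\sum_\alpha C_\alpha\log(eC/C_\alpha)$, which is at most $C(1+\log|T|)$. Our main result, Theorem~\ref{th:main}, gives an estimator such that, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:intro}
\Ec(\hat f)\le\inf_m\Big\{\inf_{M_m}\Ec+cR^2\,\frac{K_m+w_m+t}{n}\Big\}.
\end{equation}
The constant $c$ is absolute, the only assumption is $\E(Y^2\mid X)\le R^2$, and the networks are unconstrained. For full networks one can take $w_m\le4K_m$, even when the tree, the ranks and the feature dimensions are all selected. We complete this result in three ways.
\begin{itemize}
\item The logarithm of $n$ can be removed from \eqref{eq:MN} for the penalized estimator itself. For bounded responses, the average of two penalized fits satisfies \eqref{eq:intro} (Theorem~\ref{th:erm}).
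\item The term $R^2K/n$ cannot be improved, for any tree and any admissible ranks at least two (Theorem~\ref{th:lower}).
\item One estimator is minimax up to a constant on all the Besov classes considered in \cite{MN}, with features of degree zero and with no restriction on the secondary index (Theorem~\ref{th:besov}).
\end{itemize}
The estimators require $R$, and we make no claim about their computational cost. The lower bound of Theorem~\ref{th:lower} concerns full networks and large samples.

Several ingredients have earlier sources. Counting dimensions of spaces of polynomials is the method of \cite{RBG} for zero patterns, and a similar count gives the bounds of \cite{DM} on injective norms. We combine it with the rank argument for nearly orthogonal vectors \cite{Alon}. Truncated pairwise comparisons of risks go back to \cite{AC,BBS}. Our quadratic correction is borrowed from $Q$-aggregation \cite{DRZ,LR}, and the two-step rule is a penalized variant of the procedures in \cite{Aud,DRZ}.

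Section~\ref{sec:tn} introduces the models and Section~\ref{sec:ent} bounds their local entropy. Section~\ref{sec:sel} defines the weights and the estimator. The oracle inequalities and their optimality are stated in Section~\ref{sec:or}, and the adaptivity results in Section~\ref{sec:besov}. The longer proofs are in the appendices. The letter $c$ denotes positive absolute constants that may change from line to line.

\section{Tree tensor networks}\label{sec:tn}

\subsection{Parametrization}
Let $\mathcal X=\mathcal X_1\times\dots\times\mathcal X_d$. For each $\nu$, let $\phi^\nu:\mathcal X_\nu\to\R^{N_\nu}$ be a measurable feature map with linearly independent coordinates, and let $V$ be the tensor product of their spans. A dimension tree $T$ has root $D=\{1,\dots,d\}$ and leaves $\{\nu\}$. Each interior node $\alpha$ is partitioned by its set $S(\alpha)$ of at least two children.

Fix ranks $r_\alpha\ge1$ with $r_D=1$. Put $N_\alpha=N_\nu$ for a leaf $\alpha=\{\nu\}$ and $N_\alpha=\prod_{\beta\in S(\alpha)}r_\beta$ for an interior node. Cores $v^\alpha\in\R^{r_\alpha\times N_\alpha}$ define a function $f=g^D$ through
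$$g^{\{\nu\}}(x)=v^{\{\nu\}}\phi^\nu(x_\nu),\qquad g^\alpha(x)=v^\alpha\bigotimes_{\beta\in S(\alpha)}g^\beta(x).$$
These functions form the \emph{full} network $M^T_r(V)$, and we set $C_\alpha=r_\alpha N_\alpha$. In a \emph{sparse} network, each $v^\alpha$ must vanish outside a nonempty set $\Lambda^\alpha$ of positions, and $C_\alpha=|\Lambda^\alpha|$.

\subsection{Complexity of a tensor network}
Our upper bounds use only the following property.

\begin{definition}
A nonempty set $M$ of measurable functions is a \emph{multi-affine model} with block sizes $(C_\alpha)_{\alpha\in T}$ if each of its elements is of the form $F(\mathbf v,\cdot)$, where $F(\mathbf v,z)$ is affine in each block $v^\alpha\in\R^{C_\alpha}$ of $\mathbf v$ for every $z$. Its complexity is
$$K=\sum_{\alpha\in T}C_\alpha\log\frac{eC}{C_\alpha},\qquad C=\sum_{\alpha\in T}C_\alpha .$$
\end{definition}

Any nonempty subset of a full or sparse network is such a model. So is $\{W(f-f_0):f\in M\}$ for fixed functions $W$ and $f_0$, with the same block sizes. We have $C\le K\le C(1+\log|T|)$. Since $K$ increases with each $C_\alpha$, we also have $K\ge|T|\log(e|T|)$.

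\begin{lemma}\label{lem:dim}
Let $\mathbb P_u$ be the space of polynomials in $\mathbf v$ of degree at most $u$ in each block. For all $a\ge1$,
$$\log\dim\mathbb P_u\le K\log(ea)+u/a.$$
\end{lemma}
\begin{proof}
We may take $u$ to be an integer. Then
$$\dim\mathbb P_u=\prod_\alpha\binom{u+C_\alpha}{C_\alpha}\le\prod_\alpha\Big(\frac{e(u+C)}{C_\alpha}\Big)^{C_\alpha}=e^K(1+u/C)^C.$$
Conclude with $\log(1+x)\le\log a+x/a$ and $C\le K$.
\end{proof}

\section{Local metric entropy of tree tensor networks}\label{sec:ent}

Let $H(\epsilon,\cdot,Q)$ denote the metric entropy in $L^2(Q)$, where $Q$ is a probability measure. We begin with a global bound.

\begin{lemma}\label{lem:global}
A multi-affine model has pseudo-dimension at most $14K$. Consequently, for every $Q$ and $0<\epsilon\le1$,
$$H(\epsilon,\{\arctan f:f\in M\},Q)\le cK\log(2/\epsilon).$$
\end{lemma}
\begin{proof}
Suppose that $z_1,\dots,z_k$ are shattered at levels $y_1,\dots,y_k$. After a small change of the levels, for each $\sigma\in\{\pm1\}^k$ there is $f_\sigma\in M$ with $\sigma_i(f_\sigma(z_i)-y_i)>0$ for all $i$. Consider the matrix with entries $\prod_{i\in I}(f_\sigma(z_i)-y_i)$, indexed by $\sigma$ and by $I\subset\{1,\dots,k\}$. Its rank is at most $\dim\mathbb P_k$, and its signs form a Hadamard matrix of order $2^k$. By Forster's theorem \cite{For}, a real matrix with the sign pattern of a Hadamard matrix of order $N$ has rank at least $\sqrt N$. Hence $2^{k/2}\le\dim\mathbb P_k$, and Lemma~\ref{lem:dim} with $a=8$ gives $k\le14K$.

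The second claim follows from Haussler's theorem \cite{Hau}: a class of $[0,1]$-valued functions with pseudo-dimension $k$ has $L^1(Q)$ packing numbers at most $e(k+1)(2e/\epsilon)^k$.
\end{proof}

A bound of this form is what produces the factor $\log n$. The next theorem replaces $1/\epsilon$ by $\delta/\epsilon$ in the ball of radius $\delta$.

\begin{theorem}\label{th:ent}
Let $M$ be a multi-affine model, let $Q$ be any probability measure, and put $\Theta_\delta=\{\theta=\arctan f:f\in M,\ \|\theta\|_{2,Q}\le\delta\}$. Then
$$H(\epsilon,\Theta_\delta,Q)\le cK\log(2\delta/\epsilon),\qquad 0<\epsilon\le\delta .$$
\end{theorem}
\begin{proof}
We first count angles modulo $\pi$. Let $\theta_j=\arctan f_j$, $1\le j\le J$, be elements of $\Theta_\delta$ with $\|\sin(\theta_j-\theta_k)\|_{2,Q}>\epsilon$ for $j\ne k$. Suppose $J\ge2$, so that $\epsilon<1$. Draw $N=\lceil32\epsilon^{-2}\log J\rceil\le34\epsilon^{-2}\log J$ points $z_i$ independently from $Q$. By the Chernoff bounds, each of the inequalities
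$$\sum_i\sin^2(\theta_j-\theta_k)(z_i)\ge N\epsilon^2/2\quad(j<k),\qquad\sum_i\sin^2\theta_j(z_i)\le2N\delta^2$$
fails with probability at most $J^{-4}$. Fix points for which they all hold, and define unit vectors
$$x_j=\bigotimes_{i=1}^N\big(\cos\theta_j(z_i),\sin\theta_j(z_i)\big).$$
Since $|\cos y|\le\exp(-\frac12\sin^2y)$, we have $|\langle x_j,x_k\rangle|\le J^{-8}$ for $j\ne k$. Therefore $\sum_jx_jx_j^\top$ has operator norm at most $2$.

The coordinates of $x_j$ are indexed by the subsets $I$ of $\{1,\dots,N\}$:
$$x_j(I)=\prod_{i=1}^N\cos\theta_j(z_i)\cdot\prod_{i\in I}f_j(z_i).$$
Their squares form the law of a random set of mean cardinality at most $2N\delta^2$. Let $x_j'$ be $x_j$ with the coordinates $|I|>u:=4N\delta^2$ set to zero. Markov's inequality gives $\|x_j'\|^2\ge1/2$. For $|I|\le u$, the product $\prod_{i\in I}F(\mathbf v,z_i)$ belongs to $\mathbb P_u$, so the $x_j'$ span a space of dimension at most $\dim\mathbb P_u$. If $\Pi$ is the orthogonal projection onto this space, then $\|\Pi x_j\|\ge\|x_j'\|$ and
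$$J/2\le\sum_j\|\Pi x_j\|^2\le2\tr\Pi\le2\dim\mathbb P_u .$$
Now $u\le136(\delta/\epsilon)^2\log J$. Lemma~\ref{lem:dim} with $a=272(\delta/\epsilon)^2$ gives $\log J\le\log4+K\log(ea)+\frac12\log J$. Thus $\log J\le cK\log(2\delta/\epsilon)$.

It remains to distinguish angles near $\pi/2$ from angles near $-\pi/2$. Take a maximal family as above. Each $\theta\in\Theta_\delta$ satisfies $\|\sin(\theta-\theta_j)\|_{2,Q}\le\epsilon$ for some $j$. The set $B_j=\{|\theta_j|>\pi/4\}$ has measure at most $2\delta^2$. Outside $B_j$ we have $|\theta-\theta_j|\le3\pi/4$, hence $|\theta-\theta_j|\le4|\sin(\theta-\theta_j)|$. On $B_j$, if it has positive measure, apply Lemma~\ref{lem:global} to $Q(\cdot\mid B_j)$ with radius $\epsilon/\delta$. Combining $\theta_j$ outside $B_j$ with this net on $B_j$, we cover $\Theta_\delta$ at radius $\sqrt{18}\,\epsilon$ with at most $\exp(cK\log(2\delta/\epsilon))$ functions. Finally, replace $\epsilon$ by $\epsilon/5$.
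\end{proof}

\section{Model selection for tree tensor networks}\label{sec:sel}

Let $(M_m)_{m\in\Mc}$ be a countable collection of multi-affine models with complexities $K_m$. Choose weights such that $\sum_me^{-w_m}\le1$.

\subsection{Collections of models and their richness}\label{sec:weights}
Suppose that a feature map is given for each variable $\nu$ and each dimension $N_\nu$. Put $\lambda(j)=\log(j(j+1))$, so that $\sum_{j\ge1}e^{-\lambda(j)}=1$. A dimension tree has fewer than $2d$ nodes and is determined by the parent of each node, so there are at most $(2d)^{2d}$ trees. Hence
\begin{equation}\label{eq:wfull}
w_m=2d\log(2d)+\sum_{\nu}\lambda(N_\nu)+\sum_{\alpha\in T}\lambda(r_\alpha)
\end{equation}
is a valid weight on the collection of all full networks. From $\lambda(j)\le j$ and $K\ge|T|\log(e|T|)$ we get $w_m\le4K_m$.

For a sparse network, enumerate the entries of each core lexicographically. Let $j^\alpha_1<\dots<j^\alpha_{C_\alpha}$ be the positions in $\Lambda^\alpha$, and put $j_0^\alpha=0$. We obtain a valid weight on all sparse networks by adding to \eqref{eq:wfull}
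\begin{equation}\label{eq:wsparse}
\sum_{\alpha\in T}\Big(\lambda(C_\alpha)+\sum_{i=1}^{C_\alpha}\lambda(j_i^\alpha-j^\alpha_{i-1})\Big).
\end{equation}
This encodes the gaps between positions by a universal code for integers, in the manner of \cite{Eli}. By concavity, $k$ gaps with sum at most $N$ cost at most $2k\log(1+N/k)$.

\subsection{The estimator}
\begin{assumption}\label{ass}
$\E(Y^2\mid X)\le R^2$ almost surely.
\end{assumption}

Define the soft clipping
$$\psi(y)=y\quad\text{if }|y|\le R,\qquad\psi(y)=\operatorname{sign}(y)\,(2R-R^2/|y|)\quad\text{otherwise},$$
and write $\bar f=\psi\circ f$. A \emph{candidate} is a pair $(m,f)$ with $f\in M_m$, denoted simply by $f$. Its penalty is
$$\pen(f)=\pen(m)=\kappa R^2\,\frac{K_m+w_m}{n},$$
where $\kappa$ is a constant. Let $P$ be the law of $Z$, $P_n$ the empirical measure and $\|\cdot\|_n$ the empirical norm. We write $[y]_B$ for the projection of $y$ onto $[-B,B]$, and compare two candidates through
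\begin{align*}
\Gamma_{f,g}(x,y)&=\bar f(x)^2-\bar g(x)^2-2\big[y(\bar f(x)-\bar g(x))\big]_{4R^2},\\
A(f,g)&=P_n\Gamma_{f,g}+\pen(f)-\pen(g)+\tfrac12\|\bar f-\bar g\|_n^2 .
\end{align*}
Let $\hat\rho$ be a finitely supported probability measure on the candidates such that
\begin{equation}\label{eq:eq}
\int A(f,g)\,\hat\rho(df)\le\iint A\,d\hat\rho\,d\hat\rho+\frac{R^2}{n}\qquad\text{for every candidate }g.
\end{equation}
The estimator is $\hat f=\int\bar f\,\hat\rho(df)$. It does not depend on a confidence level.

\begin{lemma}
A solution of \eqref{eq:eq} exists.
\end{lemma}
\begin{proof}
We have $|A(f,g)-\pen(f)+\pen(g)|\le20R^2$. Only finitely many models have a penalty within $40R^2$ of the smallest one, and \eqref{eq:eq} for these models implies \eqref{eq:eq} for the others. In each of them, the vectors $(\bar g(X_i))_i$ form a bounded set. Hence there is a finite set of candidates whose functions $A(\cdot,g)$ approximate all the others uniformly within $R^2/(2n)$. On this set, consider the symmetric game in which playing $g$ against $f$ earns $A(f,g)$. It has a symmetric mixed equilibrium \cite[Theorem 2]{Nash}, and this equilibrium solves \eqref{eq:eq}.
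\end{proof}

Each model has a countable subset that is dense for pointwise convergence. Thus the suprema below are measurable, and the slack in \eqref{eq:eq} allows a measurable choice of $\hat\rho$.

\section{Oracle inequalities for least squares inference}\label{sec:or}

In this section $\kappa$ is any number larger than an absolute constant $\kappa_0$.

\subsection{An exact oracle inequality}
\begin{theorem}\label{th:main}
Under Assumption~\ref{ass}, for every $t>0$, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:main}
\Ec(\hat f)\le\inf_{m\in\Mc}\Big\{\inf_{f\in M_m}\Ec(f)+2\,\pen(m)\Big\}+\frac{\kappa R^2t}{n}.
\end{equation}
The same bound holds for $\E\,\Ec(\hat f)$ with $t=1$.
\end{theorem}
\begin{proof} See Appendix~\ref{app:main}. \end{proof}

The functions on the right of \eqref{eq:main} are not clipped. Approximation results such as those of \cite{AN} can therefore be inserted without any control on the norms of the cores. Some form of averaging is needed for the leading constant one, since selecting a single function is suboptimal even among finitely many \cite{JRT}.

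\subsection{Penalized empirical risk minimization}
Let $\widehat{\mathcal R}_n(f)=P_n(Y-f(X))^2$. In the next statement, minimizers may be taken up to an error $R^2/n$.

\begin{theorem}\label{th:erm}
Assume $|Y|\le R$, and let $t>0$.
\begin{enumerate}
\item[(i)] Let $0<\varepsilon<1$ and let $f_1$ minimize $\widehat{\mathcal R}_n(\bar f)+\pen(f)/\varepsilon$. With probability at least $1-e^{-t}$,
$$(1-\varepsilon)\,\Ec(\bar f_1)\le\inf_m\Big\{(1+\varepsilon)\inf_{M_m}\Ec+\frac{2\,\pen(m)}\varepsilon\Big\}+\frac{\kappa R^2t}{\varepsilon n}.$$
\item[(ii)] Let $f_1$ minimize $J(f)=\widehat{\mathcal R}_n(\bar f)+\pen(f)$, and let $f_2$ minimize $J(f)-\frac14\|\bar f-\bar f_1\|_n^2$. Then $(\bar f_1+\bar f_2)/2$ satisfies \eqref{eq:main} with probability at least $1-e^{-t}$.
\end{enumerate}
\end{theorem}
\begin{proof} See Appendix~\ref{app:main}. \end{proof}

On the normalized networks of \cite{MN} we have $\bar f=f$. Part (i) then concerns their procedure, with $b_mC_m\log^+(n/(b_mC_m))$ replaced by $K_m\lesssim b_mC_m$.

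\begin{remark}[Density estimation]\label{rem:dens}
Suppose $X$ has a density $f^\star\le R$ with respect to a finite measure $\mu$. Put $\widehat{\mathcal R}_n(f)=\|f\|_{2,\mu}^2-2P_nf$, use $\|\cdot\|_{2,\mu}$ in place of $\|\cdot\|_n$, and replace $R^2$ by $R$ in the penalty, the tolerance and the remainder. Then Theorem~\ref{th:erm} still holds; see the end of Appendix~\ref{app:main}. The constants do not involve $\mu(\mathcal X)$, whereas those of \cite{MN} grow with it.
\end{remark}

\subsection{Optimality of the remainder}
The ranks of a full network are \emph{admissible} if $r_\alpha^2\le C_\alpha$ for every node $\alpha$ and $r_\beta^2\le C_\alpha$ for every $\beta\in S(\alpha)$. If one of these conditions fails, some rank can be lowered without changing the model.

\begin{theorem}\label{th:lower}
Let $d\ge2$, and let $M=M^T_r(V)$ have any tree, any features, and admissible ranks with $r_\alpha\ge2$ for $\alpha\ne D$. Let $n\ge K\prod_\nu N_\nu$. For every estimator $\tilde f$, there is a law of $(X,Y)$ with $|Y|=R$ and $f^\star\in M$ such that, with probability at least $1/2$,
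$$\Ec(\tilde f)\ge cR^2K/n .$$
\end{theorem}
\begin{proof} See Appendix~\ref{app:lower}. \end{proof}

Since $w_m\le4K_m$, the estimator $\hat f$ on the collection of all full networks attains this order for all these models simultaneously.

\section{Minimax adaptivity for smoothness classes}\label{sec:besov}

\subsection{Tensorized features}
Let $\mathcal X=[0,1)^d$. At resolution $L\ge4$, we regard the first $L$ binary digits of each coordinate of $x$ as $dL$ variables. The two features of a digit are the indicators of $0$ and $1$. This is the tensorization of \cite{AN,MN} with base $2$ and degree $0$.

Let $\Mc_\star$ contain all the sparse networks in these variables, for all $L$. The weight of a model is $\lambda(L)$ plus \eqref{eq:wfull} and \eqref{eq:wsparse}, with $dL$ in place of $d$.

\subsection{Rates for smoothness classes}
Let $0<p,q\le\infty$, and let $\ell\ge2$ be an integer larger than the smoothness indices below. For $l\in\mathbb N_0^d$, put $|l|=\sum_\nu l_\nu$ and
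$$\omega_l(f)=\sup_{0<h_\nu\le2^{-l_\nu}}\Big\|\prod_{\nu:\,l_\nu\ge1}\Delta^\ell_{h_\nu,\nu}f\Big\|_p .$$
Here $\Delta^\ell_{h,\nu}$ is the difference of order $\ell$ in the variable $\nu$, set to zero when it leaves the cube, and $\|\cdot\|_p$ refers to Lebesgue measure. With $\mathbf e_\nu$ the coordinate vectors, the mixed and anisotropic Besov quasi-norms are
$$\|f\|_{MB^s_q(L^p)}=\big\|(2^{s|l|}\omega_l(f))_l\big\|_{\ell^q},\qquad
\|f\|_{AB^{\mathbf s}_q(L^p)}=\|f\|_p+\sum_\nu\big\|(2^{js_\nu}\omega_{j\mathbf e_\nu}(f))_{j\ge1}\big\|_{\ell^q}.$$
For $\mathbf s=(s_1,\dots,s_d)$ with $s_\nu>0$, we set $s=(\sum_\nu1/s_\nu)^{-1}$. The isotropic space of smoothness $\sigma$ corresponds to $s_\nu=\sigma$ and $s=\sigma/d$.

\begin{theorem}\label{th:besov}
Let $s>(1/p-1/2)_+$ and $0<q\le\infty$. Suppose that Assumption~\ref{ass} holds and that $\mu$ has a bounded density. Let $\hat f$ be the estimator of Section~\ref{sec:sel} on $\Mc_\star$. For $n\ge3$, uniformly over the functions $|f^\star|\le R$ in a ball of the indicated space,
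$$\E\,\Ec(\hat f)\lesssim\begin{cases}n^{-\frac{2s}{2s+1}}&\text{for }AB^{\mathbf s}_q(L^p),\\[1mm]
n^{-\frac{2s}{2s+1}}(\log n)^{(d-1)\left(1-\frac{2}{(2s+1)q}\right)_+}&\text{for }MB^s_q(L^p).\end{cases}$$
For the uniform design and large $n$, these are the orders of the minimax risks, even if $|Y|=R$. The implied constants do not depend on $n$.
\end{theorem}
\begin{proof} See Appendix~\ref{app:besov}. \end{proof}

The point of the theorem is that tensor networks attain these rates exactly and adaptively. Related rates for wavelet estimators are in \cite{Neu}, and rates up to logarithms for ReLU networks are in \cite{Suz}. The proof needs only one binary tree for each resolution. Its root separates the digits of odd and even order, so that all the wavelet coefficients lie in one core and the other cores are negligible.

\begin{remark}
For isotropic smoothness $\sigma$ and $p\ge2$, full tensor trains suffice. The projection of $f^\star$ onto piecewise polynomials on the cubes of side $2^{-j}$ has error $O(2^{-j\sigma})$. Sample it at a resolution $L\asymp\log n$ as in Appendix~\ref{app:besov}, and order the digits from coarse to fine. The rank after $u$ digits is at most $\min(2^u,\ell^d2^{(dj-u)_+})$, so the core sizes are $O(1+2^{dj-|2u-dj|})$. Hence $K\lesssim2^{dj}+\log^2n$, and $2^j\asymp n^{1/(2\sigma+d)}$ gives the rate $n^{-2\sigma/(2\sigma+d)}$.
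\end{remark}

\appendix
\section{Proofs of Section~\ref{sec:or}}

\subsection{Concentration inequalities for empirical processes}
\begin{proposition}\label{prop:dev}
Let $(M_m)$ be multi-affine models on the sample space, with $\sum_me^{-w_m}\le1$. Let $\Xi(z,\vartheta)$ be measurable and $1$-Lipschitz in $\vartheta\in(-\pi/2,\pi/2)^2$, with $\Xi(z,0)=0$. Let $0<\eta\le1$. With probability at least $1-e^{-t}$, for all $m,m'$ and all $\vartheta=(\arctan f,\arctan g)$ with $f\in M_m$ and $g\in M_{m'}$,
$$\big|(P_n-P)\,\Xi(\cdot,\vartheta(\cdot))\big|\le\eta P|\vartheta|^2+\frac c{\eta n}\,(K_m+w_m+K_{m'}+w_{m'}+t).$$
\end{proposition}
\begin{proof}
Fix $m,m'$ and put $K=K_m+K_{m'}$. Let $S_\delta$ be the supremum of the left side over $P|\vartheta|^2\le\delta^2$, and let $\hat\delta^2$ be the supremum of $P_n|\vartheta|^2$ over the same set. Theorem~\ref{th:ent} with $Q=P_n$ bounds the empirical entropy of this set by $cK\log(2\hat\delta/\epsilon)$. Symmetrization and Dudley's integral give
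$$\E S_\delta\le c\sqrt{K/n}\;\E\hat\delta .$$
Applied to the function $\Xi=|\vartheta|^2/5$, this yields $\E\hat\delta^2\le\delta^2+c\sqrt{K/n}\,(\E\hat\delta^2)^{1/2}$. Hence $\E\hat\delta\le\delta+c\sqrt{K/n}$.

The functions in $S_\delta$ are bounded by $3$ and have variance at most $\delta^2$. By Bousquet's inequality \cite[Theorem 12.5]{BLM}, with probability at least $1-e^{-x}$,
$$S_\delta\le2\E S_\delta+c\Big(\delta\sqrt{\frac xn}+\frac xn\Big)\le\frac\eta4\delta^2+\frac{c_1(K+x)}{\eta n},$$
where $c_1$ is absolute. Use this for all $m,m'$ and $j\ge1$, with $\delta_j^2=2^{j+2}c_1/(\eta^2n)$ and $x=t+w_m+w_{m'}+j$. The total probability of failure is at most $e^{-t}$, and $c_1j/(\eta n)\le\eta\delta_j^2/4$. Given $\vartheta$, take the least $j\ge1$ with $P|\vartheta|^2\le\delta_j^2$. Then $\delta_j^2\le2P|\vartheta|^2+\delta_1^2$, and the result follows.
\end{proof}

By homogeneity we now take $R=1$, so $|f^\star|\le1$. We write $\|\cdot\|$ for $\|\cdot\|_{2,\mu}$. Fix a deterministic candidate $f_0$ with $\Ec(f_0)<\infty$, and put
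$$\Omega=\{|f_0|\le14\},\qquad\zeta=\mu(\Omega^c).$$
The map $\psi$ is $1$-Lipschitz and fixes $f^\star$, so $|\bar f_0-f^\star|\le|f_0-f^\star|$. Outside $\Omega$, the left side is at most $3$ and the right side is at least $13$. Thus
\begin{equation}\label{eq:gain}
\Ec(\bar f_0)+160\,\zeta\le\Ec(f_0).
\end{equation}
This gain will pay for the region where clipping destroys the local structure of the model.

\begin{lemma}\label{lem:dev}
There is an absolute constant $c_0\ge1$ with the following property. For $0<\eta\le1$ and $f\in M_m$, put
$$\err(f)=\eta\|\bar f-\bar f_0\|^2+48\zeta+\frac{c_0}{\eta n}(K_m+w_m+t).$$
With probability at least $1-e^{-t}$, all candidates $f,g$ satisfy
$$|(P_n-P)\Gamma_{f,f_0}|\le\err(f),\qquad|(P_n-P)(\bar f-\bar g)^2|\le\err(f)+\err(g).$$
\end{lemma}
\begin{proof}
Both functions are bounded by $16$. By Chernoff's bound, $P_n(\Omega^c)\le(e-1)\zeta+t/n$ with probability at least $1-e^{-t}$. The contribution of $\Omega^c$ is then at most $48\zeta+16t/n$.

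For $|y_0|\le14$, let $\chi(h)=\psi(y_0+h)-\psi(y_0)$. Since $\psi'(y)=\min(1,y^{-2})$,
\begin{equation}\label{eq:chi}
\min(|h|,1)\le225\,|\chi(h)|,\qquad0\le\chi'(h)\le\frac{c}{1+h^2}.
\end{equation}
Put $h_f=\one_\Omega(f-f_0)$ and $y_0=f_0(x)$, so that $\bar f-\bar f_0=\chi(h_f)$ on $\Omega$. By \eqref{eq:chi}, $\chi(h)$ is a $c$-Lipschitz function of $\arctan h$. Hence $\one_\Omega(\bar f-\bar g)^2$ and $\one_\Omega(\bar f^2-\bar f_0^2)$ are $c$-Lipschitz functions of $(\arctan h_f,\arctan h_g)$ that vanish at the origin.

For the term containing $y$, put $W=\max(1,|y|)$. We claim that $[y\chi(h)]_4$ is a $c$-Lipschitz function of $\theta=\arctan(Wh)$. On the interval where $|y\chi(h)|<4$ we have $W|\chi(h)|\le4$, because $|\chi|\le4$. Then \eqref{eq:chi} gives $W\min(|h|,1)\le900$, so $W^2h^2\le c(1+h^2)$. The derivative in $\theta$ is therefore at most $\chi'(h)(1+W^2h^2)\le c$ in absolute value. On either side of this interval the function is constant, which proves the claim.

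Since $\E(W^2\mid X)\le2$, \eqref{eq:chi} also gives
$$P\arctan^2h_f\le P\arctan^2(Wh_f)\le\frac{\pi^2}4\E\big[W^2\min(h_f^2,1)\big]\le c\|\bar f-\bar f_0\|^2 .$$
The sets $\{h_f:f\in M_m\}$ and $\{Wh_f:f\in M_m\}$ are multi-affine models with complexity $K_m$. Apply Proposition~\ref{prop:dev} to the three functions, taking $g=f$ when only one candidate occurs, and with a small absolute multiple of $\eta$. Replace $t$ by $t+\log4$ and take a union bound. As $K_m\ge1$, this only changes $c_0$.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:main} and \ref{th:erm}}\label{app:main}
Let $\kappa_0=48c_0$. In each proof, choose $f_0$ within $1/n$ of the infimum in the statement, which we may assume finite. We work on the event of Lemma~\ref{lem:dev}. All errors of size $1/n$ will be absorbed using $\pen\ge48/n$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $|v-[v]_4|\le v^2/16$, Assumption~\ref{ass} gives
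$$\big|P\Gamma_{f,f_0}-\Ec(\bar f)+\Ec(\bar f_0)\big|\le\tfrac18\|\bar f-\bar f_0\|^2 .$$
All integrals below are with respect to $\hat\rho$. By antisymmetry, $\iint A=\frac12\iint\|\bar f-\bar g\|_n^2$. So \eqref{eq:eq} with $g=f_0$ reads
$$\int P_n\Gamma_{f,f_0}+\frac12\int\|\bar f-\bar f_0\|_n^2-\frac12\iint\|\bar f-\bar g\|_n^2+\int\pen\le\pen(f_0)+\frac1n .$$
Replace $P_n$ by $P$ using Lemma~\ref{lem:dev}, and use the identity $\Ec(\hat f)=\int\Ec(\bar f)-\frac12\iint\|\bar f-\bar g\|^2$. We obtain
$$\Ec(\hat f)+\frac38\int\|\bar f-\bar f_0\|^2+\int\pen\le\Ec(\bar f_0)+\pen(f_0)+\frac52\int\err+\frac12\err(f_0)+\frac1n .$$
For $\eta=1/16$ we have
\begin{equation}\label{eq:err}
\err(f)\le\tfrac1{16}\|\bar f-\bar f_0\|^2+48\zeta+\tfrac13\big(\pen(f)+\kappa t/n\big).
\end{equation}
It follows that
$$\Ec(\hat f)\le\Ec(\bar f_0)+144\zeta+\tfrac76\pen(f_0)+(\kappa t+1)/n .$$
Together with \eqref{eq:gain}, this proves \eqref{eq:main}. Integration in $t$ gives the bound in expectation.
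\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:erm}]
When $|Y|\le1$, the truncation in $\Gamma$ is inactive. Thus $P_n\Gamma_{f,f_0}=\widehat{\mathcal R}_n(\bar f)-\widehat{\mathcal R}_n(\bar f_0)$ and $P\Gamma_{f,f_0}=\Ec(\bar f)-\Ec(\bar f_0)$.

For (i), take $\eta=\varepsilon/2$. The definition of $f_1$ gives
$$\Ec(\bar f_1)\le\Ec(\bar f_0)+\err(f_1)+\big(\pen(f_0)-\pen(f_1)\big)/\varepsilon+1/n .$$
Moreover $\err(f_1)\le\varepsilon\Ec(\bar f_1)+\varepsilon\Ec(\bar f_0)+48\zeta+(\pen(f_1)+\kappa t/n)/\varepsilon$. Conclude with \eqref{eq:gain}.

For (ii), take $\eta=1/16$, and put $a=\|\bar f_1-\bar f_0\|$ and $b=\|\bar f_1-\bar f_2\|$. Compare each of the two minimizers with $f_0$, add the inequalities, and apply Lemma~\ref{lem:dev} and the parallelogram identity:
\begin{multline*}
2\Ec\big(\tfrac12(\bar f_1+\bar f_2)\big)+\tfrac14(a^2+b^2)+\pen(f_1)+\pen(f_2)\\
\le2\Ec(\bar f_0)+2\pen(f_0)+\tfrac32\err(f_1)+\tfrac54\err(f_2)+\tfrac14\err(f_0)+2/n .
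\end{multline*}
Since $\|\bar f_2-\bar f_0\|^2\le2(a^2+b^2)$, the result follows from \eqref{eq:err} and \eqref{eq:gain}.
\end{proof}

For Remark~\ref{rem:dens}, replace $(f,\mu)$ by $(f/R,R\mu)$ to reduce to $R=1$. The law of $X$ is then at most $\mu$, and the only random term is $2(P_n-P)(\bar f-\bar f_0)$. The proof of Lemma~\ref{lem:dev} bounds it by $\err(f)$, with $\zeta$ and the norm computed under $\mu$. Inequality \eqref{eq:gain} and the last proof are unchanged.

\subsection{Proof of Theorem~\ref{th:lower}}\label{app:lower}
For each $\nu$, choose $N_\nu$ points at which the vectors $\phi^\nu$ are linearly independent. Let $\mu$ be uniform on the product grid. This identifies $V$ isometrically with $\bigotimes_\nu\R^{N_\nu}$, and $|f|^2\le\|f\|^2\prod_\nu N_\nu$ on the grid.

We will show that, for absolute constants $\delta>0$ and $c_2\in(0,1]$, the unit sphere of $M$ contains $J\ge16e^{c_2K}$ points at mutual distances larger than $\delta$. Rescale them to have squared norm $c_2R^2K/(4n)$. They are then bounded by $R$ on the grid, and serve as regression functions of responses $Y\in\{\pm R\}$. The Kullback divergence of each sample law from the one with $f^\star=0$ is at most $c_2K/4$. Fano's inequality then proves the theorem.

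To find these points, we construct a random unit tensor in $M$ that is unlikely to fall in any given small ball. In this proof, $\lesssim$ hides absolute constants.

\medskip\noindent$\bullet$ \emph{Reduced ranks.}
For an interior node $\alpha$, let $\alpha'$ be a child of maximal rank, and put $s_\alpha=N_\alpha/r_{\alpha'}\ge2$. Admissibility gives $r_{\alpha'}\le r_\alpha s_\alpha$ and $r_\alpha\le r_{\alpha'}s_\alpha$. Define $q_\alpha$ from the root down, with $q_D=1$. Children other than $\alpha'$ keep $q_\beta=r_\beta$. Call $\alpha$ \emph{tight} if $q_\alpha s_\alpha\le r_{\alpha'}$, and set
$$q_{\alpha'}=q_\alpha s_\alpha\quad\text{if $\alpha$ is tight},\qquad q_{\alpha'}=\min\big(r_{\alpha'},\lfloor q_\alpha s_\alpha/2\rfloor\big)\quad\text{otherwise}.$$
Leaves are not tight. By induction, $r_\alpha/2\le q_\alpha\le r_\alpha$. Also $q_\beta\ge2$ for $\beta\ne D$: an interior node that is not tight has $q_\alpha s_\alpha\ge4$, because either $r_{\alpha'}\ge3$, or $r_{\alpha'}=2$ and $s_\alpha$ is even.

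Let $m_\alpha=q_{\alpha'}s_\alpha$ for an interior node and $m_\alpha=N_\alpha$ for a leaf. Then $q_\alpha\le m_\alpha$, and $c_\alpha:=q_\alpha m_\alpha$ lies in $[C_\alpha/4,C_\alpha]$. Call $\alpha$ \emph{frozen} if both $\alpha$ and $\alpha'$ are tight, \emph{saturated} if $q_\alpha>\frac9{10}m_\alpha$, and \emph{active} if it is neither. The root and the tight nodes are not saturated.

\medskip\noindent$\bullet$ \emph{The active nodes carry most of the complexity.}
Let $B\ge e^4$ and $\varphi(x)=x\log(BC/x)$. We claim that, uniformly in $B$,
\begin{equation}\label{eq:active}
\sum_{\alpha\text{ active}}\varphi(c_\alpha)\gtrsim\sum_{\alpha\in T}\varphi(c_\alpha)\ge\tfrac14\big(K+C\log(B/e)\big).
\end{equation}
The second inequality follows from the bounds on $c_\alpha$. For the first, note that $x^{-3/4}\varphi(x)$ increases and $\varphi(x)/x$ decreases on $(0,C]$. Hence $\sum_i\varphi(x_i)\lesssim\varphi(y)$ whenever $x_i,y\in(0,C]$ and $\sum_ix_i^{3/4}\lesssim y^{3/4}$.

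Let $\alpha$ have $k$ children. Then $q_{\alpha'}^2\le c_\alpha$, and the other children satisfy $q_\beta^2\le2q_\beta q_{\alpha'}\le2^{3-k}m_\alpha$. A saturated child has $c_\beta\le\frac{10}9q_\beta^2$. So the sum of $c_\beta^{3/4}$ over the saturated children is $\lesssim c_\alpha^{3/4}$. If $\alpha$ is itself saturated, we use $q_\beta\le2^{1-k}m_\alpha$ and $m_\alpha^2\le\frac{10}9c_\alpha$ to bound this sum by
$$(10/9)^{3/2}\,2^{-1/2}\,c_\alpha^{3/4}\le0.83\,c_\alpha^{3/4}.$$
By summing a geometric series, the saturated nodes whose nearest unsaturated ancestor is $\alpha$ have total weight $\lesssim\varphi(c_\alpha)$.

If $\alpha$ is frozen, then $c_\alpha=q_{\alpha'}^2\le c_{\alpha'}/4$. The frozen nodes form disjoint chains $\alpha,\alpha',\alpha'',\dots$, each followed by its own tight active node. The weight of a chain is at most a constant times the weight of that node. This proves \eqref{eq:active}.

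\medskip\noindent$\bullet$ \emph{The random tensor.}
At the nodes that are not frozen, draw independent uniform isometries $U_\alpha:\R^{q_\alpha}\to\R^{m_\alpha}$. At a frozen node, write $\R^{m_\alpha}=(\R^{q_\alpha}\otimes\R^{s_\alpha})\otimes\R^{s_\alpha}$, where the first factor belongs to $\alpha'$, and set $U_\alpha x=s_\alpha^{-1/2}\sum_j(x\otimes\mathbf e_j)\otimes\mathbf e_j$. The cores $U_\alpha^\top$, padded with zeros, define a unit tensor $f\in M$.

Put $\Sigma_D=1$. For $\beta\in S(\alpha)$, let $\Sigma_\beta$ be the partial trace of $U_\alpha\Sigma_\alpha U_\alpha^\top$ over the other children. Then $\Sigma_\alpha$ has trace one, and its nonzero eigenvalues are the squared singular values of the $\alpha$-matricization of $f$. We claim that
$$p_\alpha:=q_\alpha\E\tr\Sigma_\alpha^2\le12\qquad\text{for all }\alpha .$$

Suppose $\alpha$ is not frozen. We use the second-moment computation for a random state (see \cite{Lub} for the complex case). Given $\Sigma_\alpha$, the matrix $U_\alpha\Sigma_\alpha U_\alpha^\top-I/m_\alpha$ has isotropic second moments in the space of traceless symmetric matrices, since the orthogonal group acts irreducibly on this space. With $a=q_\beta$ and $m=m_\alpha$, this gives
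$$\E\tr\Sigma_\beta^2\le\frac1a+\frac ma\,\frac{(a-1)(a+2)}{(m-1)(m+2)}\,\E\tr\Sigma_\alpha^2\le\frac3a+\frac am\,\E\tr\Sigma_\alpha^2 .$$
Hence $p_\beta\le5$ for $\beta\ne\alpha'$, as $q_\beta^2\le2m_\alpha$. Also $p_{\alpha'}\le3+p_\alpha$ if $\alpha$ is tight, and $p_{\alpha'}\le3+p_\alpha/2$ otherwise. If $\alpha$ is frozen, then $p_{\alpha'}=p_\alpha$ and $p_\beta=1$ for the other children. By induction from $p_D=1$, we get $p_\alpha\le9$ at tight nodes and $p_\alpha\le12$ at all nodes.

Call $\alpha$ \emph{flat} if $\tr\Sigma_\alpha^2\le24/q_\alpha$. Each node is flat with probability at least $1/2$. Let $\mathcal G$ be the event that the flat active nodes carry at least a quarter of the left side of \eqref{eq:active}. By Markov's inequality, $\mathcal G$ has probability at least $1/3$.

\medskip\noindent$\bullet$ \emph{Small balls.}
Fix a unit tensor $g$ and let $\delta^2=1/(32B)$. Order the nodes so that children precede their parents, and apply the maps $U_\alpha^\top$ successively to $g$. Just before step $\alpha$, write the current tensor as a matrix $G_\alpha$ with $m_\alpha$ rows. It depends only on the earlier isometries. Define $F_\alpha$ from $f$ in the same way. Then $F_\alpha F_\alpha^\top=U_\alpha\Sigma_\alpha U_\alpha^\top$ and $\|F_\alpha-G_\alpha\|_F\le\|f-g\|$. By telescoping,
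\begin{equation}\label{eq:tele}
\sum_\alpha\|(I-U_\alpha U_\alpha^\top)G_\alpha\|_F^2=1-\langle f,g\rangle^2\le\|f-g\|^2 .
\end{equation}

Let $k_\alpha=\lceil q_\alpha/96\rceil$. Let $E_\alpha$ consist of the first $k_\alpha$ left singular vectors of $G_\alpha$, and put $\xi_\alpha=\|(I-U_\alpha U_\alpha^\top)E_\alpha\|_F^2$. Suppose $\alpha$ is flat and $\|f-g\|\le\delta$. By Cauchy--Schwarz, the $k_\alpha-1$ largest eigenvalues of $\Sigma_\alpha$ sum to at most $1/2$. The singular values of $F_\alpha$ and $G_\alpha$ differ by at most $\delta$ in $\ell^2$, so
$$\sqrt{q_\alpha}\,\sigma_{k_\alpha}(G_\alpha)\ge2^{-1/2}-\delta\ge1/2 .$$
The term $\alpha$ in \eqref{eq:tele} is therefore at least $\xi_\alpha/(4q_\alpha)$.

At an active node, the conditional law of $\xi_\alpha$ given the earlier isometries is that of $\|(I-\Pi)E\|_F^2$, where $\Pi$ is a fixed projection of rank $q_\alpha$ and $E$ is a uniform $k_\alpha$-frame. In particular these variables are independent. Realize $E$ as the polar factor of a standard Gaussian $m_\alpha\times k_\alpha$ matrix $\mathsf Z$. The event $\|\mathsf Z\|_{\rm op}^2\le16m_\alpha$ is independent of $E$ and has probability at least $1/2$. On this event,
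$$\|(I-\Pi)\mathsf Z\|_F^2\le16m_\alpha\|(I-\Pi)E\|_F^2 .$$
The left side is a chi-square variable with $(m_\alpha-q_\alpha)k_\alpha\ge c_\alpha/960$ degrees of freedom. With $u=32BC$, it follows that
$$\E\,e^{-u\xi_\alpha/(4q_\alpha)}\le2(1+BC/c_\alpha)^{-c_\alpha/1920}\le2e^{-\varphi(c_\alpha)/1920}.$$

We now use $u\delta^2=C$, the exponential Markov inequality, a union bound over the at most $2^{|T|}$ possible sets of flat active nodes, and \eqref{eq:active}. This gives
$$\Pr\big(\mathcal G\cap\{\|f-g\|\le\delta\}\big)\le(4e)^C\exp\big(-c_2(K+C\log(B/e))\big)\le\tfrac1{48}e^{-c_2K},$$
once $B$ is a large enough absolute constant. Since $\mathcal G$ has probability at least $1/3$, a maximal $\delta$-separated subset of the unit sphere of $M$ has at least $16e^{c_2K}$ points. \qed

\section{Proofs of Section~\ref{sec:besov}}\label{app:besov}

Let $\Dc_l$ be the partition of the cube into dyadic boxes with sides $2^{-l_\nu}$. By a polynomial we mean one of degree less than $\ell$ in each variable. We write $x^L$ for $x$ truncated to $L$ binary digits in each coordinate.

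\subsection{Encoding piecewise polynomials}
\begin{lemma}\label{lem:enc}
Let $g=\sum_lg_l$, the sum being over a subset of $\{0,\dots,L\}^d$. Suppose $g_l$ is polynomial on each box of $\Dc_l$ and nonzero on $k_l\ge1$ of them. Put $\mathsf S=\sum_l\min(k_l,2^{|l|/2})$. Then $x\mapsto g(x^L)$ belongs to a model of $\Mc_\star$ with
$$K_m+w_m\lesssim\sum_lk_l\log\big(e2^{|l|}/k_l\big)+L^2(1+\mathsf S),$$
where the constant depends only on $d$ and $\ell$.
\end{lemma}
\begin{proof}
For $g=0$, use a network of rank one. Otherwise, write $x^L=x^{\rm o}+x^{\rm e}$, separating the digits of odd and even order. A box of $\Dc_l$ is given by a string $\sigma$ of odd digits and a string $\sigma'$ of even digits, each of length at most $(|l|+d)/2$. By the binomial formula,
$$g(x^L)=\sum_l\ \sum_{a,a'\in\{0,\dots,\ell-1\}^d}\ \sum_{(\sigma,\sigma')}c_{l,a,a',\sigma,\sigma'}\;\big(\one_\sigma\,(x^{\rm o})^a\big)\,\big(\one_{\sigma'}\,(x^{\rm e})^{a'}\big),$$
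where the last sum runs over the $k_l$ boxes.

Let the two children of the root be the sets of odd and even digits, each carrying a linear tree. The root core is a block diagonal matrix with one block for each $(l,a,a')$. The rows and columns of a block are the strings $\sigma$ and $\sigma'$ that occur. Each block has at most $2^{|l|}$ entries, of which $k_l$ are in the pattern. The whole matrix has $O(\mathsf S)$ rows and columns.

The function attached to a row is computed by reading the odd digits one at a time. We carry the $\ell^d$ numbers $\one\{\text{the digits read agree with }\sigma\}\,z^b$, where $z$ is the part of $x^{\rm o}$ read so far and $b\in\{0,\dots,\ell-1\}^d$. Given the next digit, the new numbers are linear combinations of the old ones. The last step keeps only $b=a$. Columns are treated likewise, and the leaf cores are identity matrices. Thus the $O(L)$ cores other than the root have ranks and numbers of nonzero entries $O(\mathsf S)$.

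The logarithms of all ranks, all gaps and $C$ are $O(L)$. So the tree, the ranks and these other cores contribute $O(L^2\mathsf S)$ to $K_m+w_m$. The root contributes $C_D\log(eC/C_D)\le C\lesssim\sum_lk_l+L\mathsf S$ to $K_m$. In \eqref{eq:wsparse}, the first gap of each row of the root costs $O(L)$. The remaining gaps of a block number at most $k_l$ and sum to at most $2^{|l|}$. They cost at most $2k_l\log(1+2^{|l|}/k_l)$.
\end{proof}

\subsection{A multiscale decomposition}
For the upper bounds we may assume $p\le2$, since the quasi-norms increase with $p$. Let $\Pi_j$ be the orthogonal projection of $L^2[0,1)$ onto the piecewise polynomials of dyadic level $j$. Put $\Pi_{-1}=0$ and $Q_j=\Pi_j-\Pi_{j-1}$; the ranges of the $Q_j$ are Alpert's multiwavelet spaces \cite{Alp}. For $f=f^\star$, define
$$f_l=(Q_{l_1}\otimes\dots\otimes Q_{l_d})f,\qquad a_l=2^{s|l|}\|f_l\|_p .$$

\begin{lemma}\label{lem:dec}
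In the mixed case, $\|(a_l)\|_{\ell^q}\lesssim1$. In the anisotropic case, $\sup_j\sum_{|l|=j}a_l^r\lesssim1$ for every $0<r\le p$.
\end{lemma}
\begin{proof}
Let $g$ be univariate. Let $g_i$ be a best $L^p$ approximation of $g$ by piecewise polynomials of level $i$, with $g_{-1}=0$, and put $E_i=\|g-g_{i-1}\|_p$. We use Whitney's theorem in its averaged form, valid for all $0<p<\infty$ \cite[Chapter 7]{PP}: the $p$-th power of the error of best polynomial approximation on an interval $I$ is at most a constant times $|I|^{-1}\iint_{x,\,x+\ell h\in I,\ h>0}|\Delta_h^\ell g(x)|^p\,dx\,dh$. Summing over intervals,
\begin{equation}\label{eq:wh}
E_0=\|g\|_p,\qquad E_i^p\lesssim2^i\int_0^{2^{-i}}\|\Delta_h^\ell g\|_p^p\,dh\quad(i\ge1).
\end{equation}

If $p\ge1$, then $\|Q_jg\|_p\lesssim E_j$. If $p<1$, let $I$ be a dyadic interval of level $(j-1)_+$. Equivalence of quasi-norms on polynomials gives
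$$\|Q_jg\|_{L^p(I)}\lesssim|I|^{1/p-1}\|g-g_{j-1}\|_{L^1(I)}\lesssim\sum_{i\ge j}2^{(i-j)(1/p-1)}\|g_i-g_{i-1}\|_{L^p(I)} .$$
Raise this to the power $p$ and sum over $I$. In both cases,
$$\|Q_jg\|_p^p\lesssim\sum_{i\ge j}2^{(i-j)(1-p)_+}E_i^p .$$
Apply this and \eqref{eq:wh} in each variable in turn. Operators in different variables commute, so Fubini's theorem gives, with $b_l=2^{s|l|}\omega_l(f)$,
\begin{equation}\label{eq:conv}
a_l^p\lesssim\sum_{k\in\mathbb N_0^d}2^{-(sp-(1-p)_+)|k|}\,b_{l+k}^p .
\end{equation}
We have $sp>1-p/2\ge(1-p)_+$. Convolution with an exponentially decaying sequence is bounded on $\ell^{q/p}$, which settles the mixed case.

In the anisotropic case, $\omega_l(f)\lesssim2^{-\max_\nu s_\nu l_\nu}$. Thus $b_l\lesssim2^{-z(l)}$, where
$$z(l)=\max_\nu s_\nu l_\nu-s|l|=\sum_\nu\frac s{s_\nu}\big(\max_{\nu'}s_{\nu'}l_{\nu'}-s_\nu l_\nu\big).$$
If $|l|=j$ and $z(l)\le u$, then each $s_\nu l_\nu$ is within $O(u)$ of $sj$. There are $O((1+u)^d)$ such $l$, so $\sum_{|l|=j}b_l^r\lesssim1$ uniformly in $j$. Raise \eqref{eq:conv} to the power $r/p\le1$ and sum over $|l|=j$.
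\end{proof}

\subsection{Proof of Theorem~\ref{th:besov}}
Put $\tau=2/(2s+1)$, $\gamma=p/\tau-1>0$, $n_*=n^{1/(2s+1)}$ and $u_l=a_l^\tau n_*\lesssim n_*$. We use a level by level count, as in \cite{BM}.

\medskip\noindent$\bullet$ \emph{Choice of a model.}
The functions $f_l\one_I$, for $l\in\mathbb N_0^d$ and $I\in\Dc_{(l-1)_+}$, are orthogonal and sum to $f$. Let $g_l$ be the sum of those at level $l$ with $n\|f_l\one_I\|_2^2>1$, and let $g=\sum_lg_l$. Put
$$B_l=\sum_I\min\big(1,n\|f_l\one_I\|_2^2\big).$$
Then $n\|f-g\|_2^2\le\sum_lB_l$, and $g_l$ is nonzero on $k_l\le\min(2^{|l|},2^dB_l)$ boxes of $\Dc_l$. Since $\|f_l\one_I\|_2\lesssim|I|^{1/2-1/p}\|f_l\one_I\|_p$ and $\min(1,y^2)\le y^p$,
\begin{equation}\label{eq:Bl}
B_l\lesssim\min\big\{2^{|l|},\ u_l\,(u_l2^{-|l|})^\gamma\big\}.
\end{equation}

In particular $g_l=0$ unless $|l|\le L_0$, for an integer $L_0=O(\log n)$. Take $L=L_0+\lceil\log_2n\rceil+4$. The inverse inequality for polynomials on cubes of side $2^{-L_0}$ gives $\|g-g(x^L)\|_2\lesssim2^{L_0-L}\|g\|_2\lesssim1/n$. Distinguishing whether $2^{|l|}\le n_*^{3/2}$ or not, we also get from \eqref{eq:Bl}
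$$\mathsf S\lesssim(\log n)^d\big(n_*^{3/4}+n_*^{1-\gamma/2}\big),\qquad\text{hence}\qquad L^2(1+\mathsf S)\lesssim n_* .$$

Let $\epsilon=\min(\gamma,1)/2$ and $\Psi_j(u)=\min\{2^j,u(u2^{-j})^\epsilon\}$. This function is nondecreasing in $u$, and
\begin{equation}\label{eq:Psi}
\Psi_j(u)\le u\,\min(u2^{-j},2^j/u)^\epsilon .
\end{equation}
On $(0,1]$ we have $y\log(e/y)\lesssim y^{(1+\epsilon)/(1+\gamma)}$. So by \eqref{eq:Bl}, both $B_l$ and $k_l\log(e2^{|l|}/k_l)$ are $\lesssim\Psi_{|l|}(u_l)$. Theorem~\ref{th:main}, Lemma~\ref{lem:enc} and the bound on the density of $\mu$ now give
$$n\,\E\,\Ec(\hat f)\lesssim n_*+\sum_l\Psi_{|l|}(u_l).$$

\noindent$\bullet$ \emph{Summation.}
In the anisotropic case, \eqref{eq:Psi} and $a_l\lesssim1$ give
$$\Psi_j(u_l)\lesssim a_l^{\tau/2}\,n_*\min(n_*2^{-j},2^j/n_*)^\epsilon .$$
Summing over $|l|=j$ by Lemma~\ref{lem:dec}, and then over $j$, we obtain $O(n_*)$.

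In the mixed case with $q\le\tau$, the sum is at most $n_*\sum_la_l^\tau\lesssim n_*$. For $q>\tau$, let $a_*=A_0(\log n)^{-(d-1)/q}$, where $A_0$ is the bound on $\|(a_l)\|_{\ell^q}$ from Lemma~\ref{lem:dec}. There are no indices with $a_l>a_*$ if $q=\infty$. Otherwise they contribute at most $n_*a_*^{\tau-q}A_0^q=n_*a_*^\tau(\log n)^{d-1}$. By monotonicity and \eqref{eq:Psi}, the remaining indices contribute at most
$$\sum_j(j+1)^{d-1}\Psi_j(a_*^\tau n_*)\lesssim n_*a_*^\tau(\log n)^{d-1}.$$
Both bounds are of order $n_*(\log n)^{(d-1)(1-\tau/q)}$. This proves the upper bounds.

\medskip\noindent$\bullet$ \emph{Lower bounds.}
This is the usual hypercube argument. Take a compactly supported orthonormal wavelet of class $C^\ell$. When $\min_\nu l_\nu$ exceeds a constant, the number of tensor product wavelets $\chi_{l,k}$ of level $l$ supported in the cube is of order $2^{|l|}$. For a set $\mathcal L$ of such levels with a common value $|l|=j$, and a small constant $\eta$, consider
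$$f=\sum_{l\in\mathcal L}F_l,\qquad F_l=\eta n^{-1/2}\sum_k\pm\chi_{l,k}.$$
With the moduli computed for $p=\infty$, which dominate the others,
$$\omega_{l'}(F_l)\lesssim\eta\,(2^j/n)^{1/2}\prod_\nu2^{-\ell(l'_\nu-l_\nu)_+}.$$

In the anisotropic case, take a single level with $2^{s_\nu l_\nu}\asymp n_*^s$. Then $2^j\asymp n_*$, and the quasi-norm of $f$ is $O(\eta)$. In the mixed case, the last display and a discrete convolution bound the quasi-norm by $O(\eta\,2^{j/\tau}n^{-1/2}|\mathcal L|^{1/q})$. Take a single level if $q\le\tau$, and all the available levels otherwise, so that $|\mathcal L|\asymp j^{d-1}$. Choosing $2^j\asymp n_*|\mathcal L|^{-\tau/q}$ again gives $O(\eta)$.

In all cases $\|f\|_\infty\lesssim|\mathcal L|(2^j/n)^{1/2}\to0$. Let $Y\in\{\pm R\}$ have conditional mean $f(X)$. Changing one sign in $f$ changes the law of the sample by a Kullback divergence $O(\eta^2/R^2)$. For small $\eta$, Assouad's lemma \cite[Theorem 2.12]{Tsy} bounds the minimax risk from below by a multiple of $|\mathcal L|2^j/n$. This is the stated order. \qed

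\begin{thebibliography}{99}\small
\bibitem{AN} M. Ali and A. Nouy. Approximation theory of tree tensor networks: tensorized multivariate functions. arXiv:2101.11932.
\bibitem{Alon} N. Alon. Perturbed identity matrices have high rank: proof and applications. \emph{Combin. Probab. Comput.} 18, 2009.
\bibitem{Alp} B. Alpert. A class of bases in $L^2$ for the sparse representation of integral operators. \emph{SIAM J. Math. Anal.} 24, 1993.
\bibitem{Aud} J.-Y. Audibert. Progressive mixture rules are deviation suboptimal. \emph{NIPS}, 2007.
\bibitem{AC} J.-Y. Audibert and O. Catoni. Robust linear least squares regression. \emph{Ann. Statist.} 39, 2011.
\bibitem{BBS} Y. Baraud, L. Birg\'e and M. Sart. A new method for estimation and model selection: $\rho$-estimation. \emph{Invent. Math.} 207, 2017.
\bibitem{BM} L. Birg\'e and P. Massart. An adaptive compression algorithm in Besov spaces. \emph{Constr. Approx.} 16, 2000.
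\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{DRZ} D. Dai, P. Rigollet and T. Zhang. Deviation optimal learning using greedy $Q$-aggregation. \emph{Ann. Statist.} 40, 2012.
\bibitem{DM} S. Dartois and B. McKenna. A moment-based approach to the injective norm of random tensors. arXiv:2603.01342.
\bibitem{Eli} P. Elias. Universal codeword sets and representations of the integers. \emph{IEEE Trans. Inform. Theory} 21, 1975.
\bibitem{For} J. Forster. A linear lower bound on the unbounded error probabilistic communication complexity. \emph{J. Comput. System Sci.} 65, 2002.
\bibitem{Hau} D. Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory Ser. A} 69, 1995.
\bibitem{JRT} A. Juditsky, P. Rigollet and A. Tsybakov. Learning by mirror averaging. \emph{Ann. Statist.} 36, 2008.
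\bibitem{KR} B. Khavari and G. Rabusseau. Lower and upper bounds on the VC-dimension of tensor network models. arXiv:2106.11827.
\bibitem{LR} G. Lecu\'e and P. Rigollet. Optimal learning with $Q$-aggregation. \emph{Ann. Statist.} 42, 2014.
\bibitem{Lub} E. Lubkin. Entropy of an $n$-system from its correlation with a $k$-reservoir. \emph{J. Math. Phys.} 19, 1978.
\bibitem{MN} B. Michel and A. Nouy. Learning with tree tensor networks: complexity estimates and model selection. \emph{Bernoulli} 28, 910--936, 2022. arXiv:2007.01165.
\bibitem{MVZ} J. Mourtada, T. Va\v{s}kevi\v{c}ius and N. Zhivotovskiy. Distribution-free robust linear regression. arXiv:2102.12919.
\bibitem{Nash} J. Nash. Non-cooperative games. \emph{Ann. of Math.} 54, 1951.
\bibitem{Neu} M. Neumann. Multivariate wavelet thresholding in anisotropic function spaces. \emph{Statist. Sinica} 10, 2000.
\bibitem{PP} P. Petrushev and V. Popov. \emph{Rational Approximation of Real Functions}. Cambridge University Press, 1987.
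\bibitem{RST} A. Rakhlin, K. Sridharan and A. Tsybakov. Empirical entropy, minimax regret and minimax risk. \emph{Bernoulli} 23, 2017.
\bibitem{RBG} L. R\'onyai, L. Babai and M. Ganapathy. On the number of zero-patterns of a sequence of polynomials. \emph{J. Amer. Math. Soc.} 14, 2001.
\bibitem{Suz} T. Suzuki. Adaptivity of deep ReLU network for learning in Besov and mixed smooth Besov spaces: optimal rate and curse of dimensionality. arXiv:1810.08033.
\bibitem{Tsy} A. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\bibitem{ZK} Y. Zhang and J. Kileel. Covering number of real algebraic varieties and beyond: improved bounds and applications. arXiv:2311.05116.
\end{thebibliography}

\end{document}
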